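\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\That}{\hat T}
\newcommand{\Tsq}{\hat T_{\tilde q}}

\begin{document}

\title{What a Higgs Factory Can Guarantee about Stops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projected electroweak reach of future $e^+e^-$ colliders for stops is usually quoted at chosen values of the stop mixing. I derive lower bounds on the one-loop $T$ parameter that hold for every value of the mixing, with arbitrary sbottom mixing, flavor violation and phases, and to all orders in the Higgs VEV. The two basic bounds have optimal constants. They show that stop mixing lowers the reach in the root-mean-square squark mass by at most a factor $\sqrt{3/8}$, and that a small $T$ by itself implies fine-tuning, for colored and folded stops alike. I also show that any negative contribution of charginos and neutralinos is limited by the $W$ parameter. The bounds turn current FCC-ee projections into a worst-case reach of 1.0 to 1.5 TeV on a combination of the left-handed stop mass and the mixing.
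\end{abstract}

\section{Introduction}

Much of the case for a new electron-positron collider rests on the claim that precision measurements leave new particles nowhere to hide. A stop can escape a direct search by decaying in an unusual way, but it still runs in loops. Loops can cancel, however. How much of the projected reach survives the least favorable stop mixing? Can sbottom mixing or flavor violation remove what is left? Could the light higgsinos of a natural spectrum cancel the stops? This note answers these questions for the $T$ parameter.

My starting point is Reece's survey of Higgs factories,\cite{Reece} which translated the projected $(S,T)$ fit at CEPC into a reach of about 700 GeV for left-handed stops. It also noted a blind spot where the lighter stop does not couple to the Higgs.\cite{FRW,CFMP} The underlying study\cite{FRW} found numerically that the electroweak limit nearly disappears for $X_t\approx m_{\tilde t_1}+m_{\tilde t_2}$, and that the blind spot of folded stops\cite{Folded} is hard to probe with any observable. The strongest projection I know of is that of Greljo, Stefanek and Valenti.\cite{GSV} In their most conservative FCC-ee scenario, the reach is 2.5 TeV if the lighter stop is mostly left-handed and 1.5 TeV if it is mostly right-handed. It is dominated by $T$ and exceeds the reach of the Higgs couplings. These numbers assume $X_t^2=6m_{\tilde t_1}m_{\tilde t_2}$, an order-one mass splitting, and no sbottom or flavor mixing. The authors also plot slices with other $X_t$, and remark that at fixed $X_t$ the limit can be evaded only by decoupling a stop. A recent sequel adds the uncertainties of Standard Model parameters.\cite{GMSV} Higgs couplings have been used to constrain broader classes of top partners,\cite{FanReece,Essig,Curtin} but for $T$ I know of no quantitative bound that covers the whole parameter space.

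I will derive such bounds in Section~\ref{sec:ew} and apply them in Section~\ref{sec:reach}. The improvement is in what can be concluded from the measurements, whose projected errors I take from Ref.~\citen{GSV}. A limit that holds for every spectrum is necessarily lower than the limit at a favorable benchmark, so I will also check by example how much room is left.

\section{Electroweak Precision with Arbitrary Mixing}
\label{sec:ew}

\subsection{The $T$ Parameter as a Square}

I will use the oblique parameters $\hat S,\That,W,Y$ of Ref.~\citen{BPRS}, with $\That=\alpha T$ and $v=246$ GeV. Consider any number of scalar SU(2) doublets of a common hypercharge, and any number of singlets that mix with their upper or lower components. All come in $N_c$ colors, ordinary or hidden, and carry the same conserved baryon number. The two mass matrices are positive definite, with doublet and singlet blocks
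\begin{equation}
M_u^2=\begin{pmatrix}L_u&A\\A^\dagger&U\end{pmatrix},\qquad
M_d^2=\begin{pmatrix}L_d&B\\B^\dagger&D\end{pmatrix}.
\end{equation}
In the MSSM the soft masses cancel in $L_u-L_d=m_um_u^\dagger-m_dm_d^\dagger+m_W^2\cos2\beta$. If $e$ is the unit vector in flavor space along the left-handed top, it follows that
\begin{equation}
L_u-L_d\ \ge\ m_t^2\,ee^\dagger-w,\qquad 0\le w\le \tfrac12m_t^2,
\label{eq:hyp}
\end{equation}
as a matrix inequality, with $w=m_b^2+m_W^2|\cos2\beta|$. The $m_t^2$ term comes from the quartic coupling that cancels the top loop. Equation (\ref{eq:hyp}) is the \emph{only} consequence of supersymmetry needed for the squark bounds, and it holds for folded stops too. Define
\begin{equation}
\Delta=m_t^2-w,\quad \gamma=\frac{\Delta}{m_t^2},\quad a=e^\dagger L_ue,\quad
X^2=\frac{\Tr AA^\dagger}{m_t^2},\quad \xi=\frac{X^2}{\gamma},\quad \kappa=\frac{N_c}{16\pi^2v^2}.
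\end{equation}
With a single doublet I write $b=L_d$ and choose $w$ so that $a-b=\Delta$. By the \emph{minimal sector} I mean $\tilde t_L,\tilde t_R,\tilde b_L$ alone, for which $X=|X_t|$.

In a constant Euclidean background $W^i_\mu$, for one value of $i$, the one-loop potential is $N_c\int_k\Tr\ln[(k+gW^iT^i)^2+M^2]$. Let $x=k^2$ and $R=(x+M^2)^{-1}$. In $d$ dimensions the quadratic term is
\begin{equation}
g^2(W^i)^2N_c\int_k\Tr\Big[R(T^i)^2-\frac{2x}{d}(RT^i)^2\Big]
=g^2(W^i)^2N_c\int_k\frac xd\,\big\|[T^i,R]\big\|^2,
\label{eq:quad}
\end{equation}
where $\|Z\|^2=\Tr Z^\dagger Z$ and I used $\int_k(R-2xR^2/d)=0$. Now $\That$ is the difference of the induced squared masses of $W^1$ and $W^3$, divided by $m_W^2$. Thus
\begin{equation}
\Tsq=2\kappa\int_0^\infty x^2\,Q(R)\,dx,\qquad Q(Z)\equiv\big\|[T^1,Z]\big\|^2-\big\|[T^3,Z]\big\|^2 .
\end{equation}
The singlet block of $R$ commutes with $T^i$. The doublet-singlet blocks contribute equally for each $i$, because $(T^i)^2=1/4$ on doublets. The doublet block is $\frac12(G_u+G_d)+(G_u-G_d)T^3$, where
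\begin{equation}
G_u^{-1}=x+L_u-A(x+U)^{-1}A^\dagger,\qquad G_d^{-1}=x+L_d-B(x+D)^{-1}B^\dagger .
\label{eq:schur}
\end{equation}
We obtain
\begin{equation}
\Tsq=\kappa\int_0^\infty x^2\,\|G_d(x)-G_u(x)\|^2\,dx .
\label{eq:master}
\end{equation}
This is a rewriting of the standard one-loop result.\cite{Squarks,NMFV} Without mixing it gives $\kappa F(a,b)$, with the familiar nonnegative function\cite{Veltman}
\begin{equation}
F(a,b)=\int_0^\infty\frac{(a-b)^2x^2\,dx}{(x+a)^2(x+b)^2}=a+b-\frac{2ab}{a-b}\ln\frac ab .
\end{equation}
For a heavy unmixed doublet this is $\kappa\Delta^2/3a$. The advantage of (\ref{eq:master}) is that a small $\That$ requires the two propagators to agree at all loop momenta. Mixing is a soft effect, and cannot make them agree at large momentum.

\subsection{A Bound on the Physical Masses}

Let $m_1,\dots,m_N$ be the masses of the eigenstates that overlap with either component of the doublet $e$, and let $\bar m^2=\frac1N\sum_im_i^2$. Then
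\begin{equation}
\boxed{\ \Tsq\ \ge\ \frac{\kappa\Delta^2}{(N^2-1)\,\bar m^2}\ }
\label{eq:I}
\end{equation}
and the constant is the best possible for every $N\ge2$. The minimal sector has $N=3$, and sbottom mixing gives $N=4$.

To see this, set $f=e^\dagger(G_d-G_u)e$, so that $|f|\le\|G_d-G_u\|$. The function $f$ is real and rational, with at most simple poles at the points $-m_i^2$. By (\ref{eq:schur}) it behaves at large $x$ as $\delta/x^2$, where $\delta=e^\dagger(L_u-L_d)e\ge\Delta$. Hence $f=\delta\,P(x)/\prod_i(x+m_i^2)$ for a monic polynomial $P$ of degree $N-2$. The arithmetic-geometric mean inequality gives $\prod_i(x+m_i^2)\le(x+\bar m^2)^N$. Changing variables to $\tau=\bar m^2/(x+\bar m^2)$, we find
\begin{equation}
\Tsq\ge\frac{\kappa\Delta^2}{\bar m^2}\int_0^1(1-\tau)^2q(\tau)^2\,d\tau,\qquad q(\tau)=\frac{P(x)}{(x+\bar m^2)^{N-2}} .
\label{eq:poly}
\end{equation}
Here $q$ is a polynomial of degree at most $N-2$ with $q(0)=1$.

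Minimizing this integral is a classical problem.\cite{Szego} The Jacobi polynomials $P_k^{(2,0)}(2\tau-1)$ are orthogonal for the weight $(1-\tau)^2$, have squared norm $1/(2k+3)$, and equal $(-1)^k$ at $\tau=0$. If $c_k$ are the coefficients of $q$ in this basis, Cauchy--Schwarz gives
\begin{equation}
1=\Big(\sum_{k=0}^{N-2}(-1)^kc_k\Big)^2\le\sum_{k=0}^{N-2}(2k+3)\sum_{k=0}^{N-2}\frac{c_k^2}{2k+3}
=(N^2-1)\int_0^1(1-\tau)^2q^2\,d\tau,
\end{equation}
which proves (\ref{eq:I}).

To approach equality, take the optimal $q$, with $c_k\propto(-1)^k(2k+3)$, and the corresponding $P$ at a mass scale $m^2$. Choose $N-2$ distinct numbers $u_j$ near $m^2$ and expand
\begin{equation}
\frac{P(x)}{\prod_j(x+u_j)}=1+\sum_j\frac{r_j}{x+u_j}.
\end{equation}
Take one doublet with $b=m^2$. For each $j$ add a singlet with squared mass $u_j$ and mixing entry $\sqrt{\Delta|r_j|}$, up-type if $r_j<0$ and down-type if $r_j>0$. Then (\ref{eq:schur}) gives exactly $f=\Delta\,G_uG_d\,P/\prod_j(x+u_j)$. Send $m^2/\Delta\to\infty$ at fixed $u_j/m^2$, so that $G_{u,d}\to1/(x+m^2)$, and then send $u_j/m^2\to1$. Every inequality above becomes an equality.

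For $N=3$ the extremal spectrum is a degenerate one with $\xi=\frac52m^2$, where $\That$ is $3/8$ of its unmixed value. This value can be read off from the known result for degenerate stops.\cite{HLM} What (\ref{eq:I}) adds is that no other spectrum does worse.

\subsection{A Bound on the Soft Terms}

Naturalness constrains $a$ and $X$, but allows other squarks to be very heavy. We would therefore like a bound that does not depend on $N$ or on the singlet masses. For one doublet and any number of singlets,
\begin{equation}
\boxed{\ \Tsq\ \ge\ \kappa F(a+\xi,\,b+\xi)\ \ge\ \frac{\kappa\Delta^2}{3(a+\xi)}\ }
\label{eq:II}
\end{equation}
In words, mixing can suppress $\That$ no more than adding $\xi$ to the squared masses of an unmixed doublet would.

Since $U$ and $D$ are positive, (\ref{eq:schur}) gives $G_u^{-1}\ge x+a-\Delta\xi/x$ and $G_d^{-1}\le x+b$. For $x>\xi$ it follows that
\begin{equation}
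G_d-G_u\ \ge\ \frac1{x+b}-\frac1{x+a-\Delta\xi/x}\ \ge\ \frac{\Delta\,(x-\xi)}{x(x+a)(x+b)}>0 .
\end{equation}
Insert this in (\ref{eq:master}), discard the region $x<\xi$, and shift $x\to x+\xi$. This gives the first inequality, and $b<a$ gives the second.

The first inequality is saturated when there is no mixing. The coefficient of $\xi$ is optimal as well. In the minimal sector with $a\gg U\gg\Delta$ and $z=\xi/a$ fixed, (\ref{eq:master}) tends to
\begin{equation}
\kappa\Delta^2\int_0^\infty\frac{(x-\xi)^2}{(x+a)^4}\,dx=\frac{\kappa\Delta^2}{3(a+\xi)}\,(1+z^3),
\end{equation}
so any smaller coefficient would fail at small $z$.

For the minimal sector it is useful to have a version involving the combination that enters the Higgs mass parameter. If $\gamma\ge2/3$, which holds in the MSSM for $m_t\ge140$ GeV, then
\begin{equation}
\Tsq\ \ge\ 0.86\,\frac{\kappa\Delta^2}{3\,(m_{\tilde t_1}^2+m_{\tilde t_2}^2+|X_t|^2)} .
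\label{eq:min}
\end{equation}
In this case $P=x+U-\xi$. With $\eta=(\xi-U)/\bar m^2$ we have $q=1-(1+\eta)\tau$, and the integral in (\ref{eq:poly}) equals $(6-3\eta+\eta^2)/30$. Since $3\bar m^2=a+b+U$ and $a>b$,
\begin{equation}
m_{\tilde t_1}^2+m_{\tilde t_2}^2+|X_t|^2=a+U+\gamma\xi\ \ge\ \bar m^2\Big(\frac32+\frac23\max(\eta,0)\Big).
\end{equation}
The coefficient in (\ref{eq:min}) is therefore at least $0.9$ for $\eta\le0$, and at least $(9-\frac12\eta-\frac12\eta^2+\frac23\eta^3)/10$ for $\eta\ge0$. The minimum of this cubic is $0.862$, at $\eta=(1+\sqrt5)/4$.

\subsection{Flavor Violation}

With several doublets, the $D$-term splitting of the other flavors has the opposite sign to the top splitting, and flavor mixing can play one against the other. This costs very little. For arbitrary mass matrices obeying (\ref{eq:hyp}),
\begin{equation}
\boxed{\ \Tsq\ \ge\ \frac{\kappa\Delta^2}{3\,(a+\frac54\xi)}\ }
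\label{eq:III}
\end{equation}
Only one diagonal entry of $L_u$ appears, however heavy or strongly mixed the other doublets are.

Fix $x>\frac54\xi$, and let $K=G_u^{-1}$ and $\lambda=\|G_d-G_u\|$. Then $G_d\le G_u+\lambda$. Inversion reverses the order of positive matrices, so
\begin{equation}
G_d^{-1}\ge K(1+\lambda K)^{-1}\ge K-\lambda K^2 .
\end{equation}
On the other hand, (\ref{eq:hyp}) and (\ref{eq:schur}) give $K-G_d^{-1}\ge m_t^2ee^\dagger-w-\Delta\xi/x$. Combining the two,
\begin{equation}
r+\frac{\lambda}{m_t^2}K^2\ \ge\ ee^\dagger,\qquad r=1-p,\qquad p=\gamma\Big(1-\frac\xi x\Big).
\end{equation}
Since $0\le r<1$, we must have $\lambda>0$. A positive matrix $Z\ge ee^\dagger$ obeys $e^\dagger Z^{-1}e\le1$. Let $y>0$ run over the eigenvalues of $\sqrt\lambda\,K/m_t$, and let $\langle\cdot\rangle$ be the average weighted by the squared components of $e$ along the eigenvectors. Then
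\begin{equation}
\Big\langle\frac1{r+y^2}\Big\rangle\le1,\qquad \langle y\rangle\le\frac{\sqrt\lambda}{m_t}\,(x+a).
\label{eq:avg}
\end{equation}
The function $1/(r+y^2)$ is not convex, but for $y\ge0$ it lies above its tangent at any $y_0>0$ with $y_0^2\ge r$:
\begin{equation}
\frac1{r+y^2}-\frac{r+3y_0^2-2y_0y}{(r+y_0^2)^2}=\frac{(y-y_0)^2(2y_0y+y_0^2-r)}{(r+y^2)(r+y_0^2)^2}\ge0 .
\end{equation}
Average this inequality and use the first part of (\ref{eq:avg}). If $p\ge\frac12$, the choice $y_0^2=p$ gives $\langle y\rangle^2\ge p$. If $p<\frac12$, the choice $y_0^2=r$ gives
\begin{equation}
\langle y\rangle^2\ge4p^2(1-p)=p-p(1-2p)^2\ge p-\tfrac18(1-2p)\ge p-\tfrac14(\gamma-p),
\end{equation}
where I used $p(1-2p)\le\frac18$ and $\gamma\ge\frac12$. In both cases $\langle y\rangle^2\ge\gamma(1-5\xi/4x)$. The second part of (\ref{eq:avg}) now gives
\begin{equation}
x\lambda\ge\frac{\Delta\,(x-\frac54\xi)}{(x+a)^2}.
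\end{equation}
Squaring and integrating over $x>\frac54\xi$ proves (\ref{eq:III}). We have seen that $\frac54$ cannot be replaced by anything smaller than 1. I do not know whether it can be replaced by 1.

\subsection{The Other Superpartners}

Sleptons give $\That\ge0$, by (\ref{eq:master}) with $N_c=1$. For the remaining fields I will work at dimension six, that is, to order $v^4$ in the gauge boson masses. Marandella, Schappacher and Strumia\cite{MSS} showed that the heavy Higgs doublet gives a positive multiple of $1-(m_Z^2/m_W^2)\sin^22\beta$ in $\That$. They also showed that all contributions to $W$ are nonnegative, with the higgsinos giving $W_{\tilde H}=m_W^4/(30\pi^2v^2|\mu|^2)$.

The same paper found that charginos and neutralinos can give either sign of $\That$. I will show that for $\tan\beta\ge2$ and any complex $M_1,M_2,\mu$,
\begin{equation}
\That_{\tilde\chi}\ \ge\ -\frac{m_Z^4}{48\pi^2v^2|\mu|^2}=-\frac58\frac{m_Z^4}{m_W^4}\,W_{\tilde H}\ \ge\ -1.04\,W_{\tilde H}.
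\label{eq:ino}
\end{equation}
The heavy Higgs term is positive in this range of $\tan\beta$. The oblique corrections of the entire MSSM therefore obey
\begin{equation}
\boxed{\ \That+1.04\,W\ \ge\ \Tsq\ }
\label{eq:IV}
\end{equation}

For Weyl fermions with mass matrix $M$, combine the fields with their conjugates. The mass matrix becomes the Hermitian matrix $\mathcal M=\left(\begin{smallmatrix}0&M^\dagger\\M&0\end{smallmatrix}\right)$, the generators become ${\rm diag}(T^i,-T^{i*})$, and now $R=(x+\mathcal M^2)^{-1}$. The analogue of (\ref{eq:quad}) is
\begin{equation}
-\tfrac12g^2(W^i)^2\int_k\Tr\Big[(\mathcal MRT^i)^2+\Big(1-\frac2d\Big)x\,(RT^i)^2\Big],
\end{equation}
and the same integration by parts gives
\begin{equation}
\That_{\tilde\chi}=\frac1{16\pi^2v^2}\int_0^\infty x\,\big[x\,Q(R)+2\,Q(\mathcal MR)\big]\,dx .
\label{eq:ferm}
\end{equation}
As a check, for $g'=0$, $M_2=\mu$ and $\cos2\beta=-1$ this equals $3m_W^4/(32\pi^2v^2\mu^2)$, in agreement with Eq.~(6b) of Ref.~\citen{MSS}.

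Decompose a matrix $Z$ into components $Z_{jm}$ of definite weak isospin. If $Z$ conserves electric charge, then $T^1$ and $T^2$ are equivalent, and
\begin{equation}
Q(Z)=\tfrac12\sum_{j,m}\big[j(j+1)-3m^2\big]\,\|Z_{jm}\|^2 .
\end{equation}
The coefficient vanishes for $j=0$ and $j=\frac12$, and $Z_{jm}=O(v^{2j})$. At order $v^4$ only $j=1$ survives, so $Q(Z)=\|Z_0\|^2-\frac12\|Z_\pm\|^2$, where $Z_0=Z_{1,0}$ and $Z_\pm=Z_{1,1}+Z_{1,-1}$. The matrices $\mathcal MR$ and $-i\sqrt xR$ are the Hermitian and anti-Hermitian parts of $\mathcal G=(\mathcal M+i\sqrt x)^{-1}$. The bracket in (\ref{eq:ferm}) is therefore at least $\|\mathcal G_0\|^2-\|\mathcal G_\pm\|^2$.

Let $V$ be the part of $\mathcal M$ linear in $v$, and let $\mathcal H$ be $\mathcal G$ at $v=0$. We need the second-order term $\mathcal HV\mathcal HV\mathcal H$. On a multiplet of mass $m$, $\mathcal H$ is $(x+|m|^2)^{-1/2}$ times a gauge-invariant unitary matrix, so the outer factors just rescale the norms. Define
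\begin{equation}
k_i=\frac{\sqrt x}{x+|M_i|^2},\quad n_i=\frac{M_i}{x+|M_i|^2},\quad
k_\pm=k_2\pm t_W^2k_1,\quad n_\pm=n_2\pm t_W^2n_1,
\end{equation}
with $t_W=g'/g$, and let $\omega=2s_\beta^2c_\beta^2$. The usual chargino and neutralino mass matrices give the following entries of $V\mathcal HV$, in units of $m_W^2$ and up to phases.
\begin{itemize}
\item The charged-minus-neutral higgsino entries are $s_\beta^2k_-$ for $\tilde H_u$, $c_\beta^2k_-$ for $\tilde H_d$, and $s_\beta c_\beta n_-$ for the Dirac mass. Their $(1,0)$ component has squared norm $(1-\omega)k_-^2+\omega|n_-|^2$.
\item The entries with $m=\pm1$ change hypercharge and connect neutral higgsinos only. They are the Majorana masses $s_\beta^2n_+$ and $c_\beta^2n_+$ and the kinetic mixing $s_\beta c_\beta k_+$. Their squared norm is $2(1-\omega)|n_+|^2+2\omega k_+^2$.
\item The kinetic mixing of $\tilde W^3$ and $\tilde B$ is $t_W\sqrt x/(x+|\mu|^2)$. It occurs four times and belongs to $(1,0)$.
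\end{itemize}
The other gaugino entries can only add to $\|\mathcal G_0\|^2$, and I drop them. Restoring the outer factors,
\begin{equation}
\|\mathcal G_0\|^2-\|\mathcal G_\pm\|^2\ge\frac{m_W^4}{(x+|\mu|^2)^2}
\Big[(1-3\omega)k_-^2+4(1-2\omega)t_W^2k_1k_2+\omega|n_-|^2-2(1-\omega)|n_+|^2\Big].
\end{equation}
For $\tan\beta\ge2$ we have $\omega<\frac13$, so only the last term is negative. It is at least $-2(1+t_W^2)(|n_2|^2+t_W^2|n_1|^2)$. Finally, $(x+|M_i|^2)(x+|\mu|^2)\ge(x+|M_i\mu|)^2$ implies
\begin{equation}
\int_0^\infty\frac{x\,|n_i|^2\,dx}{(x+|\mu|^2)^2}\le\frac1{6|\mu|^2}.
\end{equation}
Using $m_W^2(1+t_W^2)=m_Z^2$, we arrive at (\ref{eq:ino}).

\section{Implications for Future Colliders}
\label{sec:reach}

\subsection{Guaranteed Reach in Mass and Tuning}

Suppose an experiment establishes $\Tsq<\That_{\rm max}$. Let $M_*^2=\kappa\Delta^2/(3\That_{\rm max})$, so that $M_*$ is the limit one would quote for a heavy unmixed doublet. The same measurement then implies:
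\begin{itemize}
\item $\sqrt{a+\xi}>M_*$ for any stop and sbottom mixing, and $\sqrt{a+5\xi/4}>M_*$ for any flavor structure.
\item $\bar m>\sqrt{3/8}\,M_*$ in the minimal sector, and $\bar m>M_*/\sqrt5$ with sbottom mixing.
\item $m_{\tilde t_1}^2+m_{\tilde t_2}^2+|X_t|^2>0.86\,M_*^2$ in the minimal sector.
\end{itemize}
In the minimal sector the heavier stop lies above $\bar m$, so it must exceed $0.61M_*$ for every $X_t$. This includes the blind spot and the region $X_t\approx m_{\tilde t_1}+m_{\tilde t_2}$. The Higgs coupling to gluons was never used, so folded stops obey the same limits.

To quantify tuning I use the leading-logarithmic squark correction to the light Higgs mass parameter,
\begin{equation}
{\rm FT}\equiv\frac{2|\delta m_H^2|}{m_h^2}=\frac{3m_t^2}{2\pi^2v^2m_h^2}\Big[(m_Q^2)_{33}+(m_U^2)_{33}+X^2\Big]\ln\frac{\Lambda}{\rm TeV}.
\label{eq:ft}
\end{equation}
For $\tan\beta\ge1$, each diagonal stop entry exceeds its soft mass by at most $m_t^2$. The bracket is therefore larger than $0.86M_*^2-2m_t^2$ in the minimal sector. In general it is larger than $\frac45\gamma M_*^2-2m_t^2$, because $a+X^2\ge\frac45\gamma(a+\frac54\xi)$.

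Ref.~\citen{GSV} gives FCC-ee likelihoods for $(\hat S,\That,W,Y)$ in three scenarios. S3 has experimental errors only, S2 adds aggressive estimates of the errors on Standard Model predictions, and S1 also adds theory errors in extracting the observables. In the order S1, S2, S3, the errors on $\That$ are $(1.29,0.73,0.63)\times10^{-5}$, those on $W$ are $(0.48,0.47,0.46)\times10^{-5}$, and their correlations are $(0.154,0.248,0.365)$. These errors are marginalized over the other parameters, so the limits hold whatever the superpartners contribute to $\hat S$ and $Y$.

\begin{table}[t]
\centering
\begin{tabular}{|l|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{Sfermions: $\That$}&\multicolumn{3}{c|}{Full MSSM: $\That+1.04W$}\\
&S1&S2&S3&S1&S2&S3\\
\hline
$1\sigma$ error $\times10^5$&1.29&0.73&0.63&1.45&0.97&0.92\\
\hline
$M_*$ [TeV]&1.02&1.36&1.46&0.96&1.17&1.21\\
$\bar m$, minimal sector [TeV]&0.62&0.83&0.89&0.59&0.72&0.74\\
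$\bar m$, with sbottom mixing [TeV]&0.46&0.61&0.65&0.43&0.52&0.54\\
\hline
FT, minimal sector&10&19&22&9&14&15\\
FT, arbitrary mixing and flavor&7&12&14&6&9&10\\
\hline
\end{tabular}
\caption{Worst-case $2\sigma$ lower limits from a null result at FCC-ee, for $N_c=3$, $m_t=150$ GeV, $|\cos2\beta|=1$ and $\Lambda=30$ TeV.}
\label{tab:reach}
\end{table}

The results are collected in Table~\ref{tab:reach}. I have used a running top mass of 150 GeV and the least favorable $D$-term, so that $\Delta=(127~{\rm GeV})^2$, $\gamma=0.71$ and $M_*^2=26.8~{\rm GeV}^2/\That_{\rm max}$. These choices matter when comparing with other projections. With the pole mass, every mass in the table would be larger by a factor of 1.45, and FT by a factor of about 3.

\subsection{Difficult Spectra}

One might suspect that marginalizing over $\hat S$ gives away too much. It gives away rather little, because the mixing that lowers $\That$ also raises $\hat S$ and moves the prediction toward the long axis of the error ellipse. For the minimal sector with equal soft masses $m$, the known dimension-six coefficients\cite{HLM,MSS} give
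\begin{equation}
(\hat S,\That,W,Y)=\frac{\kappa\Delta^2}{3m^2}\left(\frac{m_W^2}{3\Delta}\Big(\frac{11}{10}z-1\Big),\ \ 1-\frac z2+\frac{z^2}{10},\ \ \frac{m_W^4}{5\Delta^2},\ \ \frac{t_W^2m_W^4}{5\Delta^2}\right),
\end{equation}
with $z=\xi/m^2$. Take $X_t^2=2m^2$, where the leading stop correction to the $hgg$ coupling also vanishes.\cite{FRW} The vector in parentheses is then $(0.281,0.384,0.033,0.010)$. With the full S1 covariance matrix, Eqs.~(B1) and (B2) of Ref.~\citen{GSV}, this point is less than $2\sigma$ from the Standard Model once $m>0.78$ TeV. The expansion parameter is $m_t^2X_t^2/m^4\approx0.07$.

No use of the S1 oblique fit can therefore guarantee more than about 0.8 TeV for $\bar m$, compared with 0.62 TeV in the table. The multi-TeV reach found at benchmark points does not extend to all spectra.

\subsection{Assumptions and Experimental Choices}

The inequalities of Section~\ref{sec:ew} are one-loop statements. Two-loop QCD corrections to the squark contribution can reach 30\%, and are generally positive.\cite{QCD} Table~\ref{tab:reach} further assumes that the four oblique parameters describe the data. This requires charged superpartners well above $m_Z$, and it omits vertex and box corrections, which can matter when sfermions and electroweakinos are both light.\cite{MSS,KLL} I have not imposed the measured Higgs mass, vacuum stability, flavor constraints or direct searches. Each of these can only remove parameter space.

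The scenarios S1--S3 also list no parametric errors, whose importance was stressed in Ref.~\citen{GMSV}. The top mass is the one that mimics $\That$ directly. From $\Delta\rho=3m_t^2/16\pi^2v^2$, an error of 25 MeV from a threshold scan corresponds to $0.27\times10^{-5}$ in $\That$. Added in quadrature, this lowers $M_*$ by at most about 4\%. With the 250 MeV expected from the HL-LHC, the same estimate gives $M_*\approx0.7$ TeV in all three scenarios. Most of the gain from better calculations is thus lost without an independent, precise top mass.

\section{Conclusions}

The quartic coupling that lets stops cancel the top loop also splits the stop and sbottom propagators at high momentum, where soft terms cannot undo it. Because the $T$ parameter integrates the square of this splitting, it has a floor. Equations (\ref{eq:I}) and (\ref{eq:II}) give that floor with optimal constants, equation (\ref{eq:III}) extends it to any flavor structure, and equation (\ref{eq:IV}) accounts for the oblique effects of the rest of the MSSM.

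A limit on $T$ from any future collider can now be converted into a limit on squark masses and fine-tuning without choosing a mixing angle or scanning over spectra. At FCC-ee, within the oblique description, a null result would imply tuning of 5 to 10\% or worse in the minimal sector even for a cutoff of 30 TeV, whether or not the stops carry color. A single light stop can still hide from $T$, but only in a spectrum that is tuned.

\begin{thebibliography}{99}
\bibitem{Reece} M.~Reece, ``Physics at a Higgs Factory,'' arXiv:1609.03018.
\bibitem{FRW} J.~Fan, M.~Reece and L.-T.~Wang, ``Precision Natural SUSY at CEPC, FCC-ee, and ILC,'' JHEP 08 (2015) 152, arXiv:1412.3107.
\bibitem{CFMP} N.~Craig, M.~Farina, M.~McCullough and M.~Perelstein, ``Precision Higgsstrahlung as a Probe of New Physics,'' arXiv:1411.0676.
\bibitem{Folded} G.~Burdman, Z.~Chacko, H.-S.~Goh and R.~Harnik, ``Folded Supersymmetry and the LEP Paradox,'' arXiv:hep-ph/0609152.
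\bibitem{GSV} A.~Greljo, B.~A.~Stefanek and A.~Valenti, ``Cornering Natural SUSY at a Tera-$Z$ Factory,'' arXiv:2507.03073.
\bibitem{GMSV} A.~Greljo, V.~Maura, B.~A.~Stefanek and A.~Valenti, ``New Physics in Disguise: Standard Model Parameters at a Tera-$Z$ Factory,'' arXiv:2612.04481.
\bibitem{FanReece} J.~Fan and M.~Reece, ``A New Look at Higgs Constraints on Stops,'' arXiv:1401.7671.
\bibitem{Essig} R.~Essig, P.~Meade, H.~Ramani and Y.-M.~Zhong, ``Higgs-Precision Constraints on Colored Naturalness,'' JHEP 09 (2017) 085, arXiv:1707.03399.
\bibitem{Curtin} D.~Curtin and P.~Saraswat, ``Towards a No-Lose Theorem for Naturalness,'' arXiv:1509.04284.
\bibitem{BPRS} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, Nucl.\ Phys.\ B703 (2004) 127, arXiv:hep-ph/0405040.
\bibitem{Squarks} R.~Barbieri and L.~Maiani, Nucl.\ Phys.\ B224 (1983) 32; M.~Drees and K.~Hagiwara, Phys.\ Rev.\ D42 (1990) 1709.
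\bibitem{NMFV} S.~Heinemeyer, W.~Hollik, F.~Merz and S.~Pe\~naranda, ``Electroweak Precision Observables in the MSSM with Non-Minimal Flavor Violation,'' arXiv:hep-ph/0403228.
\bibitem{Veltman} M.~Veltman, Nucl.\ Phys.\ B123 (1977) 89; M.~B.~Einhorn, D.~R.~T.~Jones and M.~Veltman, Nucl.\ Phys.\ B191 (1981) 146.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society, 1939), Chapters III and IV.
\bibitem{HLM} B.~Henning, X.~Lu and H.~Murayama, ``What Do Precision Higgs Measurements Buy Us?,'' arXiv:1404.1058.
\bibitem{MSS} G.~Marandella, C.~Schappacher and A.~Strumia, ``Supersymmetry and Precision Data after LEP2,'' Nucl.\ Phys.\ B715 (2005) 173, arXiv:hep-ph/0502095.
\bibitem{QCD} A.~Djouadi et al., ``Supersymmetric Contributions to Electroweak Precision Observables: QCD Corrections,'' Phys.\ Rev.\ Lett.\ 78 (1997) 3626.
\bibitem{KLL} S.~Knapen, K.~Langhoff and Z.~Ligeti, ``Imprints of Supersymmetry at a Future $Z$ Factory,'' Phys.\ Rev.\ D111 (2025) 115007, arXiv:2407.13815.
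\end{thebibliography}

\end{document}
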